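# Information loss in effective field theory beyond the Gaussian approximation: the entropy at infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling von Neumann entropy of light scalar fields after heavy fields are traced out, without a Gaussian approximation and with an error per site that is independent of the volume. The result holds for every stable polynomial interaction of degree at most four, with a lattice cutoff and any initial temperature of the heavy fields. The entropy is that of an ideal Bose gas whose constituents are *clusters* of light quanta. The error is of order $g^3$ in general and $g^4$ for a cubic coupling, up to a polynomial in time and $\ln(1/g)$, and both powers of $g$ are optimal. For the coupling $g\phi\psi\chi$ this gives the growth of the entropy and establishes Boyanovsky's non-resonant value as a plateau of the full theory. The Gaussian description fails in two other cases. For a portal coupling $\phi^2\psi^2$ it overestimates the entropy by a factor of two. In the resonant case, at temperatures between the light and heavy masses, a bound valid at all times excludes thermalization at the initial temperature of the heavy fields.

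## I. Introduction, motivation and goals

A light field that interacts with unobserved heavy fields evolves into a mixed state, whose entropy measures the information missing from the low-energy description. Boyanovsky [1] studied this entropy for a coupling $g\phi\psi\chi$, with the light field $\phi$ initially in its vacuum and the heavy fields at temperature $T$. He truncated the influence action at order $g^2$, which makes the reduced state Gaussian. At long times he found an entropy density of order $g^2\ln(1/g^2)$ in the non-resonant case, and the thermal entropy at temperature $T$ in the resonant case.

Gaussian entropies also underlie the correlator approach to decoherence [2], and they are exact for quadratic couplings [3]. In an interacting theory, however, the Gaussian state with the correct two-point functions gives only an *upper* bound on the entropy. Even if each momentum mode is effectively Gaussian [4], correlations among the modes can lower the total entropy by an extensive amount.

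A second approach expands the density matrix itself. Balasubramanian, McDermott and Van Raamsdonk [5] expressed the ground-state entropy through the singular values of the first-order wave function. Their expansion is made at fixed volume $V$, about a density matrix with one eigenvalue close to unity. It therefore needs $g^2V\ll1$, and the infinite-volume limit is taken afterwards, term by term. Replica calculations [6,7] and expansions of the purity and entropy in real time [8,9] are also formal. To our knowledge, none of this work controls the error in the von Neumann entropy density of a non-quadratic theory at fixed coupling.

**Motivation and goals:** We seek the entropy $S(t)$ of the exact reduced state when $g^2V$ is arbitrarily large. Let $\mathcal M(t)$ be the first-order amplitude for exciting both sectors, regarded as a matrix between them, and let

$$h(x)=(1+x)\ln(1+x)-x\ln x .$$

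Our main result, Theorem 1, is

$$\frac1V\Big|S(t)-\mathrm{Tr}\,h\big(g^2\mathcal M\mathcal M^\dagger\big)\Big|\le C\,g^3\,[1+t+\ln(1/g)]^c , \tag{1.1}$$

with $C,c$ independent of $V,t,g$. For the model of Ref. [1], $g^3$ improves to $g^4$.

The difficult part is the lower bound. We recode isolated clusters of quanta as elementary bosons, by an isometry that acts on each sector separately and so preserves the entropy. The new modes form nearly pure squeezed pairs, to which entropy inequalities apply with little loss. Representing composites by elementary bosons is an old idea [10]. Bounding an extensive entropy by a sum over pairs is also known; see Ref. [11] for a recent use. Our contribution is the recoding with volume-independent errors, and the theorem that follows from it.

## II. The model and perturbative evolution

Take a periodic $d$-dimensional lattice of unit spacing with $V=L^d$ sites, $L\ge3$. It carries finitely many real fields $\Phi^j$, with momenta $\Pi^j$ and masses $m_j>0$, divided in any way into light and heavy ones. The Hamiltonian is

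$$H=H_0+H_I,\qquad H_I=\sum_x\big[gP(\Phi_x)+g^2Q(\Phi_x)\big],\qquad 0<g\le1 . \tag{2.1}$$

Here $H_0$ is the normal-ordered free Hamiltonian, with frequencies $\omega_j(k)=(m_j^2+\hat k^2)^{1/2}$ and $\hat k^2=4\sum_i\sin^2(k_i/2)$. The real polynomials $P,Q$ have degree at most four and coefficients bounded by $K$. We assume stability: for some $\mu>0$,

$$\tfrac12\sum_jm_j^2(\Phi^j)^2+gP(\Phi)+g^2Q(\Phi)\ge\mu|\Phi|^2-K . \tag{2.2}$$

We call the interaction *odd* if $P$ is odd and $Q$ is even under $\Phi\to-\Phi$.

The model of Ref. [1] has a light field $\phi$ of mass $m$ and heavy fields $\psi,\chi$ of masses $M_1\ge M_2$. Its cubic potential is unbounded below, so an exact treatment needs a stabilizing term. We allow any even $Q$ such that

$$P=\phi\psi\chi,\qquad Q\ge\lambda\psi^2\chi^2,\qquad 0<\theta\equiv\frac1{2\lambda m^2}<1 . \tag{2.3}$$

Then (2.2) holds, because $g\phi\psi\chi+\lambda g^2\psi^2\chi^2\ge-\phi^2/4\lambda$.

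Initially the light fields are in their free vacuum and the heavy fields are in their free Gibbs state at temperature $T\ge0$. We purify the latter with a static copy of the heavy fields. Each heavy annihilator is then $\sqrt{1+n}\,b_k+\sqrt n\,\tilde b_{-k}^\dagger$, where $n$ is its Bose factor. The initial state $\Psi_0$ is annihilated by $b_k$, $\tilde b_k$ and the light annihilators $a_k$. The heavy fields and their copies form the *environment*.

The Fourier transforms $a_x,b_x,\tilde b_x$ are independent *site modes*. Their occupation basis is $|\sigma\rangle=|\alpha,\beta\rangle$, where $\alpha$ is a configuration of light quanta and $\beta$ one of environment quanta. We write $|\sigma|$ for the number of quanta and suppress species indices.

In the interaction picture $\Psi(t)=W(t)\Psi_0$, with $W(t)=e^{iH_0t}e^{-iHt}$. The free evolution acts on the two sectors separately. Hence $S(t)$ is the entanglement entropy of $\Psi(t)$ between the light fields and the environment.

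Put $\ell=1+t+\ln(1/g)$. We write $\tilde O(g^n)$ for a number or vector of norm at most $Cg^n\ell^c$. Exponents $c$ depend only on $d$. Constants $C$ may also depend on the number of fields, the masses, $T$, $K$ and $\mu$, but not on $L,t,g$.

The free field $\Phi_x(s)$ is a sum of convolutions of site operators with kernels $G_s$. Their symbols have the form $f(k)e^{\pm i\omega(k)s}$, with $f$ and $\omega$ analytic near the real torus. Shifting the contour and then periodizing gives

$$\sum_x|G_s(x)|\le C(1+|s|)^d,\qquad \sum_{|x|>r}|G_s(x)|\le Ce^{-\kappa(r-v|s|)} \tag{2.4}$$

for some $\kappa,v>0$. The same bounds hold for the kernels that express freely evolved site operators through $\Phi,\Pi$ and their copies. Fix $R=\lceil C_0\ell\rceil$, with $C_0$ so large that the tail beyond $R/2$ is at most $Cg^5$ for $|s|\le t$.

The first-order state and the production matrix are defined by

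$$\Psi_1=-i\int_0^t ds\sum_xP(\Phi_x(s))\Psi_0=\sum_{\alpha,\beta}u_{\alpha\beta}|\alpha,\beta\rangle,\qquad \mathcal M=(u_{\alpha\beta})_{\alpha\ne\emptyset,\ \beta\ne\emptyset}. \tag{2.5}$$

By Wick's theorem each term has at most four quanta, each joined to the vertex $x$ by a kernel. If a configuration has diameter greater than $R$, one quantum lies farther than $R/2$ from $x$. Thus, for every site $y$,

$$\sum_{\sigma\ni y}|u_\sigma|=\tilde O(1),\qquad \sum_{\sigma\ni y,\ \mathrm{diam}\,\sigma>R}|u_\sigma|=\tilde O(g^5). \tag{2.6}$$

A prime, as in $u'$, $\Psi_1'$ and $\mathcal M'$, means that configurations of diameter greater than $R$ have been dropped.

The vector $\Psi_0+g\Psi_1$ does not approximate $\Psi(t)$ at large $V$. We shall use $\Psi_1$ only through its action under local operators.

## III. Time evolution of the density matrix: cluster modes

### A. Local operators

Call a polynomial in the site operators *admissible* if its degree is bounded by an absolute constant and the absolute values of its coefficients sum to $\tilde O(1)$. An admissible $Y$ has two properties for $0\le s\le t$.

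- Its commutators with $\sum_xP(\Phi_x(s))$ and $\sum_xQ(\Phi_x(s))$ are admissible. In each term a kernel ties $x$ to a site of $Y$, so (2.4) controls the sum over $x$.
- $Y\Psi(s)=\tilde O(1)$. This follows by writing $e^{-iH_0s}Ye^{iH_0s}$ in terms of $\Phi,\Pi$ and their copies, and using the moment bound (A.1) of the Appendix.

Iterating $\partial_s(W^\dagger YW)=iW^\dagger[H_I(s),Y]W$ gives the exact identity

$$\begin{aligned}W^\dagger(t)YW(t)={}&Y+i\int[H_I(s_1),Y]-\iint[H_I(s_2),[H_I(s_1),Y]]\\&-i\iiint W^\dagger(s_3)\,[H_I(s_3),[H_I(s_2),[H_I(s_1),Y]]]\,W(s_3),\end{aligned} \tag{3.1}$$

with $0<s_3<s_2<s_1<t$. Applied to $\Psi_0$, the last term is $\tilde O(g^3)$. Writing $W=W(t)$ and $\Psi=\Psi(t)$, we obtain

$$W^\dagger Y\Psi=Y\Psi_0+\tilde O(g), \tag{3.2}$$

$$W^\dagger Y\Psi=gY\Psi_1+g^2v_Y+\tilde O(g^3)\qquad\text{if }Y\Psi_0=0 . \tag{3.3}$$

The vector $v_Y=\tilde O(1)$ consists of the terms with one $Q$ vertex or two $P$ vertices. If the interaction is odd and $Y$ changes the number of quanta by $j$, then $v_Y$ has number parity $(-1)^j$.

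We also need these formulas for operators that contain projectors. Let $X$ be a set of $\tilde O(1)$ sites and $N_X$ the number of quanta on it. Call $Y$ *local* if it acts on such a set, changes $N_X$ by a fixed $j$ with $|j|\le4$, and obeys $\|Y(1+N_X)^{-1}\|\le1$.

Two vertices create at most eight quanta. For a product of $n\ge9$ annihilators, the first three terms of (3.1) therefore vanish on $\Psi_0$. Summing squared norms over all such products on $X$ gives

$$\langle N_X(N_X-1)\cdots(N_X-n+1)\rangle=\tilde O(g^6).$$

Consequently, for every fixed $p$,

$$N_X^p\,\mathbb 1_{N_X\ge9}\,\Psi=\tilde O(g^3). \tag{3.4}$$

For a local $Y$ define

$$\hat Y=\sum_{|\sigma|\le8}\sum_{\sigma'}\langle\sigma'|Y|\sigma\rangle\;c_{\sigma'}^\dagger\prod_{i=1}^8\Big(1-\frac{N_X}i\Big)\,c_\sigma ,$$

where $\sigma,\sigma'$ are configurations on $X$ and $c_\sigma^\dagger$ is the monomial that creates the normalized state $|\sigma\rangle$. This polynomial is admissible. The product over $i$ is the vacuum projector on the subspace $N_X\le8$, so $\hat Y=Y$ there. By (3.4), $(Y-\hat Y)\Psi=\tilde O(g^3)$.

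Hence (3.2), (3.3) and the parity rule hold for local operators. In (3.3) we may also replace $\Psi_1$ by $\Psi_1'$: such a $Y$ annihilates every configuration that misses $X$, and (2.6) bounds the rest of the difference.

### B. Clusters as elementary bosons

A light *cluster* is a nonempty light configuration with at most four quanta and diameter at most $R$. Let $[\alpha]$ be the set of sites within distance $R$ of the cluster $\alpha$. We say that $\alpha$ is *isolated* in a light configuration $\gamma$ if the restriction of $\gamma$ to $[\alpha]$ equals $\alpha$.

Distinct isolated clusters are more than $R$ apart. Indeed, if $\alpha'$ meets $[\alpha]$, it shares a site with $\alpha$. The diameter condition then puts each cluster inside the neighborhood of the other, so they coincide.

Removing an isolated cluster $\alpha$ thus leaves the others isolated. It also creates no new ones: a cluster of the remaining quanta lies outside $[\alpha]$, so its neighborhood never contained part of $\alpha$.

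Introduce one boson $A_\alpha$ for each cluster, and site modes $r_x$ for the quanta that belong to no isolated cluster. Define

$$\mathcal I|\gamma\rangle=|\gamma_{\rm rest}\rangle_r\otimes\prod_{\alpha\text{ isolated in }\gamma}A_\alpha^\dagger|0\rangle . \tag{3.5}$$

Distinct basis vectors have orthogonal images, so $\mathcal I$ is an isometry. Let $D_\alpha=|\emptyset\rangle\langle\alpha|$ act on the light modes in $[\alpha]$, and let $\mathcal E_\alpha$ project on the vacuum of those modes. The removal property gives the exact relations

$$A_\alpha\mathcal I=\mathcal ID_\alpha,\qquad A_\alpha^\dagger\mathcal I\mathcal E_\alpha=\mathcal ID_\alpha^\dagger . \tag{3.6}$$

We recode the environment in the same way, with bosons $B_\beta$, remainder modes $r'_x$ and removal operators $F_\beta$. From now on $\mathcal I$ denotes the tensor product of the two isometries, and $\Xi=\mathcal I\Psi$. *The entanglement entropy of $\Xi$ is exactly $S(t)$.*

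### C. Pairing of the cluster modes

Cluster modes have occupation zero or one in the range of $\mathcal I$. Equations (3.6) and (3.2) therefore give

$$\|A_\alpha^\dagger\Xi-\mathcal ID_\alpha^\dagger\Psi\|\le\sqrt2\,\|(1-\mathcal E_\alpha)\Psi\|=\tilde O(g), \tag{3.7}$$

and likewise for $B_\beta^\dagger$.

In every term of $\Psi_1'$, the light part and the environment part are each empty or a single cluster. Hence

$$D_\alpha\Psi_1'=\Big(u'_{\alpha\emptyset}+\sum_\beta\mathcal M'_{\alpha\beta}F_\beta^\dagger\Big)\Psi_0 . \tag{3.8}$$

Apply (3.3) to $D_\alpha$ and (3.2) to each $F_\beta^\dagger$. The absolute row and column sums of $\mathcal M'$ are $\tilde O(1)$ by (2.6), so

$$\Big(D_\alpha-gu'_{\alpha\emptyset}-g\sum_\beta\mathcal M'_{\alpha\beta}F_\beta^\dagger\Big)\Psi=\tilde O(g^2).$$

Define displaced modes $\hat A_\alpha=A_\alpha-gu'_{\alpha\emptyset}$ and $\hat B_\beta=B_\beta-gu'_{\emptyset\beta}$. Using (3.6) and (3.7), and then exchanging the two sectors, we find

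$$\Big(\hat A_\alpha-g\sum_\beta\mathcal M'_{\alpha\beta}\hat B_\beta^\dagger\Big)\Xi=\tilde O(g^2),\qquad \Big(\hat B_\beta-g\sum_\alpha\mathcal M'_{\alpha\beta}\hat A_\alpha^\dagger\Big)\Xi=\tilde O(g^2). \tag{3.9}$$

The operator $(\mathcal I^\dagger r_x^\dagger r_x\mathcal I)^{1/2}$ is diagonal in the occupation basis and depends only on sites within $2R$ of $x$. It is local and annihilates both $\Psi_0$ and $\Psi_1'$. By (3.3),

$$r_x\Xi=\tilde O(g^2),\qquad r'_x\Xi=\tilde O(g^2). \tag{3.10}$$

Now take the singular value decomposition $g\mathcal M'_{\alpha\beta}=\sum_iz_i\,p_i(\alpha)q_i(\beta)$. Complete $\{p_i\}$ and $\{q_i\}$ to orthonormal bases, and set

$$A_i=\sum_\alpha\overline{p_i(\alpha)}\,\hat A_\alpha,\qquad B_i=\sum_\beta\overline{q_i(\beta)}\,\hat B_\beta .$$

Each mode left without a partner, including each remainder mode, is paired with a fresh vacuum mode in the other sector and assigned $z_i=0$. None of these steps changes the entropy.

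We obtain $J$ pairs $(A_i,B_i)$, with $V\le J=V\tilde O(1)$. A unitary change of basis preserves sums of squared norms, so (3.9) and (3.10) become

$$\sum_i\varepsilon_i=V\tilde O(g^4),\qquad \varepsilon_i\equiv\|(A_i-z_iB_i^\dagger)\Xi\|^2+\|(B_i-z_iA_i^\dagger)\Xi\|^2 . \tag{3.11}$$

It remains to find the occupations $n_i=\|A_i\Xi\|^2$. For the cluster modes, (3.3), (3.6) and (3.8) give

$$n_i=\big\|z_i|q_i\rangle+g^2v_i+\xi_i\big\|^2 ,$$

where $|q_i\rangle=\sum_\beta q_i(\beta)|\emptyset,\beta\rangle$ and $v_i=\sum_\alpha\overline{p_i(\alpha)}\,v_{D_\alpha}$. The first term is absent when $z_i=0$. We have

$$\sum_i z_i^2=V\tilde O(g^2),\qquad \sum_i\|v_i\|^2=V\tilde O(1),\qquad \sum_i\|\xi_i\|^2=V\tilde O(g^6).$$

By Cauchy–Schwarz and (3.10),

$$\sum_i|n_i-z_i^2|\le2g^2\sum_iz_i|\langle q_i|v_i\rangle|+V\tilde O(g^4)=V\tilde O(g^3). \tag{3.12}$$

For an odd interaction, $\mathcal M'$ connects only clusters of opposite number parity. Choose $p_i$ and $q_i$ with definite, opposite parities. Since $v_i$ has the parity of $p_i$, we get $\langle q_i|v_i\rangle=0$, and (3.12) improves to $V\tilde O(g^4)$.

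## IV. Von Neumann entropy

The function $h$ is increasing and concave, with $h(0)=0$. It is therefore subadditive and satisfies $|h(x)-h(y)|\le h(|x-y|)$. Also $h(\tilde O(g^n))=\tilde O(g^n)$.

We first show that for any state of $J$ pairs with finite mean occupations, and any $0\le z_i\le\frac12$,

$$0\le\sum_ih(n_i)-S(A_1\cdots A_J)\le4\sum_ih(\varepsilon_i). \tag{4.1}$$

The left inequality follows from subadditivity of the entropy, since $h(n)$ is the largest entropy of one mode with mean occupation $n$.

For the right inequality we use three standard properties of the conditional entropy $S(X|Y)=S(XY)-S(Y)$. It is concave in the state [12]. It obeys $S(X|Y)+S(X|Z)\ge0$ for disjoint systems [12]. At fixed first and second moments it is maximized by the Gaussian state [13]. The second property gives

$$S(A_1\cdots A_J)=\sum_iS(A_i|A_1\cdots A_{i-1})\ge-\sum_iS(A_i|B_i). \tag{4.2}$$

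Consider one pair and drop its index. Average its state over the rotations $e^{i\vartheta(A^\dagger A-B^\dagger B)}$, and then replace it by the Gaussian state with the same moments. Neither step lowers $S(A|B)$ or changes $n$ or $\varepsilon$. In the resulting state $B$ is thermal, so $S(B)=h(\langle B^\dagger B\rangle)$.

The operators

$$A'=\frac{A-zB^\dagger}{\sqrt{1-z^2}},\qquad B'=\frac{B-zA^\dagger}{\sqrt{1-z^2}}$$

are independent canonical modes, each with occupation at most $4\varepsilon/3$. Hence $S(AB)\le2h(4\varepsilon/3)$. The identity $A'^\dagger A'-B'^\dagger B'=A^\dagger A-B^\dagger B$ gives $n\le\langle B^\dagger B\rangle+4\varepsilon/3$. Therefore

$$-S(A|B)\ge h(n)-3h(4\varepsilon/3)\ge h(n)-4h(\varepsilon).$$

Together with (4.2), this proves (4.1).

Suppose that all the $z_i$ of Sec. III are at most $\frac12$. Jensen's inequality and (3.11) give $\sum_ih(\varepsilon_i)=V\tilde O(g^4)$. In the same way, (3.12) gives $\sum_i|h(n_i)-h(z_i^2)|=V\tilde O(g^3)$, or $V\tilde O(g^4)$ for an odd interaction. By (4.1), $S(t)$ equals $\mathrm{Tr}\,h(g^2\mathcal M'\mathcal M'^\dagger)$ to this accuracy.

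To remove the prime, note that $z\mapsto h(z^2)$ has derivative $2z\ln(1+z^{-2})\le2$. Mirsky's inequality [14] bounds the $\ell^1$ distance between the ordered singular values of two matrices by the trace norm of their difference. The two traces thus differ by at most $2g\sum_\sigma|u_\sigma-u'_\sigma|=V\tilde O(g^6)$.

Finally, suppose that some $z_i>\frac12$. The row and column sums give $\|\mathcal M'\|=\tilde O(1)$, so $1=\tilde O(g)$ and hence $1=\tilde O(g^4)$. Both $S(t)\le\sum_xh(\langle a_x^\dagger a_x\rangle)$ and $\mathrm{Tr}\,h(g^2\mathcal M\mathcal M^\dagger)\le2g\sum_{\sigma\neq\emptyset}|u_\sigma|$ are $V\tilde O(1)$, so the estimate holds trivially. We have proved the following.

**Theorem 1.** *Assume (2.2). There are constants $C$ and $c=c(d)$ such that, for all $L\ge3$, $t\ge0$ and $0<g\le1$,*

$$\Big|S(t)-\mathrm{Tr}\,h\big(g^2\mathcal M(t)\mathcal M(t)^\dagger\big)\Big|\le C\,V\,g^3\,[1+t+\ln(1/g)]^c . \tag{4.3}$$

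*If the interaction is odd, $g^3$ can be replaced by $g^4$.*

We now specialize to the model (2.3). Write $\Omega_k$ for the light frequency and $\omega_{1,2}$ for the heavy ones. Every term of $\Psi_1$ has one light quantum, so momentum conservation makes $\mathcal M\mathcal M^\dagger$ diagonal in $k$. With $\zeta_k=g^2\|a_k\Psi_1\|^2$, Theorem 1 reads

$$\frac{S(t)}V=\frac1V\sum_kh(\zeta_k(t))+\tilde O(g^4), \tag{4.4}$$

whatever the stabilizing term. Performing the time integral in (2.5),

$$\zeta_k(t)=\frac{g^2}V\sum_q\sum_{\eta,\eta'=\pm}\frac{N_1^\eta(q)\,N_2^{\eta'}(k+q)}{4\Omega_k\,\omega_1(q)\,\omega_2(k+q)}\;\frac{1-\cos\Delta t}{\Delta^2}, \tag{4.5}$$

where $N_j^+=1+n(\omega_j)$, $N_j^-=n(\omega_j)$ and $\Delta=\Omega_k+\eta\,\omega_1(q)+\eta'\omega_2(k+q)$. In terms of the lattice version of the spectral density $\rho^>=(1+n)\rho$ of Ref. [1],

$$\zeta_k(t)=\frac{g^2}{\Omega_k}\int\frac{dp_0}{2\pi}\,\rho^>(p_0,k)\,\frac{1-\cos[(p_0+\Omega_k)t]}{(p_0+\Omega_k)^2}. \tag{4.6}$$

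Below, $s(t)$ denotes any limit point of $S(t)/V$ as $L\to\infty$ at fixed $g$ and $t$. In this limit the sums in (4.4) and (4.5) become Brillouin-zone integrals.

### A. Non-resonant case

The triangle inequality gives $|\omega_1(q)-\omega_2(k+q)|\le[(M_1-M_2)^2+\hat k^2]^{1/2}$. If $T=0$ or $M_1-M_2<m$, every $\Delta$ that contributes to (4.5) is thus bounded away from zero, provided $m<M_1+M_2$ as we assume.

Then $f_k(t)=\zeta_k(t)/g^2$ is uniformly bounded, and

$$h(\zeta_k)=g^2f_k\ln(1/g^2)+g^2f_k(1-\ln f_k)+O(g^4).$$

The phase $\Delta$ is analytic, and it is non-constant in $q$ for almost every $k$. By the Riemann–Lebesgue lemma, $\zeta_k(t)$ tends almost everywhere to

$$\zeta_k^\infty=\frac{g^2}{\Omega_k}\int_0^\infty\frac{dp_0}{2\pi}\,\rho(p_0,k)\left[\frac{1+n(p_0)}{(p_0+\Omega_k)^2}+\frac{n(p_0)}{(p_0-\Omega_k)^2}\right].$$

Dominated convergence handles the term $f_k(1-\ln f_k)$. For the logarithmic term we use the van der Corput estimate [15]: an oscillatory integral on a torus, with smooth amplitude and non-constant analytic phase, is $O(t^{-\delta})$ for some $\delta>0$.

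It follows that for any $0<a<1/c$, uniformly in $g^{-a}\le t\le g^{-1/c}$,

$$s(t)=\int\frac{d^dk}{(2\pi)^d}\,\zeta_k^\infty\,(1-\ln\zeta_k^\infty)+o(g^2). \tag{4.7}$$

The function $\zeta_k^\infty$ is the one obtained in Sec. IV A of Ref. [1]. That entropy is therefore attained by the exact reduced state, on a plateau whose duration diverges as $g\to0$. Equations (4.4) and (4.5) describe the approach to it.

### B. Resonant case

For $T>0$ and $M_1>M_2+m$, the phase $\Delta$ can vanish. Wherever $\rho$ is continuous at the mass shell, (4.6) gives

$$\lim_{t\to\infty}\frac{\zeta_k(t)}t=\Gamma_k\,n(\Omega_k),\qquad \Gamma_k=\frac{g^2\rho(\Omega_k,k)}{2\Omega_k}.$$

The early growth of the entropy is thus governed by $\Gamma_k$, as conjectured in Ref. [1], and it has the form $x(1-\ln x)$ per mode with $x=\Gamma_kn(\Omega_k)t$.

At late times the Gaussian effective action predicts the thermal entropy at temperature $T$. Energy conservation provides a test. Let $H_\phi$ and $H_h$ be the light and heavy parts of $H_0$, and let $O_k$ be the normalized Fourier transform of $\psi\chi$. Completing the square,

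$$\theta H_\phi+g\sum_x\phi_x\psi_x\chi_x\ge-\sum_k\frac{g^2\,O_k^\dagger O_k}{2\theta\,\Omega_k^2}\ge-\lambda g^2\sum_x\psi_x^2\chi_x^2 .$$

Since $H_h\ge0$, condition (2.3) implies $H\ge(1-\theta)H_\phi$. The conserved energy is $V[e_h(T)+g^2\langle Q\rangle_0]$, where $e_h$ is the thermal energy density of the free heavy fields. Let $e_\phi$ and $s_\phi$ be the thermal energy and entropy densities of the free light field. A Gibbs state maximizes the entropy at given mean energy, so we obtain the following.

**Theorem 2.** *In the model (2.3), for every $L$, $g$ and $t$,*

$$\frac{S(t)}V\le s_\phi(T_*),\qquad\text{where}\quad e_\phi(T_*)=\frac{e_h(T)+g^2\langle Q\rangle_0}{1-\theta}. \tag{4.8}$$

Consider $d=3$, infinite volume, and the effective field theory regime $m\ll T\ll M_2$, with all masses well below the cutoff. There

$$e_h(T)\lesssim M_2(M_2T)^{3/2}e^{-M_2/T},\qquad s_\phi(T)\sim T^3,\qquad s_\phi(T_*)\lesssim e_\phi(T_*)^{3/4}.$$

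At fixed $\theta$ it follows that

$$\limsup_{g\to0}\ \sup_{t\ge0}\ \frac{s(t)}{s_\phi(T)}\lesssim\Big(\frac{M_2}T\Big)^{15/8}e^{-3M_2/4T}. \tag{4.9}$$

The light field never acquires more than an exponentially small fraction of the predicted entropy. The reason is back-reaction: the heavy fields do not contain enough energy to heat it. The order-$g^2$ influence action holds their correlations fixed, as an external thermostat would. In this regime its late-time prediction does not apply to the closed system.

At $T=0$, (4.8) also shows that $S(t)/V\le Cg^2[1+\ln(1/g)]$ at *all* times. The order of magnitude of the plateau (4.7) is never exceeded.

### C. Portal coupling

Take $P=(\phi^2-\langle\phi^2\rangle_0)(\psi^2-\langle\psi^2\rangle_0)$ and $Q=0$, which is stable for small $g$. Fix $t>0$ and put $w=V^{-1}\mathrm{Tr}\,\mathcal M\mathcal M^\dagger$, which has a positive limit as $L\to\infty$. By (2.4), the singular values of $\mathcal M$ are bounded and their sum is $O(V)$. Theorem 1 then gives

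$$S/V=w\,g^2\ln(1/g^2)+O(g^2). \tag{4.10}$$

Compare this with the entropy $S_G$ of the Gaussian state that has the *exact* two-point functions $n_k=\langle a_k^\dagger a_k\rangle$ and $\kappa_k=\langle a_ka_{-k}\rangle$. Translation, reflection and $\phi\to-\phi$ symmetry give

$$S_G=\sum_kh(\bar n_k),\qquad \bar n_k+\tfrac12=\big[(n_k+\tfrac12)^2-|\kappa_k|^2\big]^{1/2}.$$

By (3.2), (3.3) and Parseval's identity,

$$W^\dagger a_k\Psi=g\,a_k\Psi_1+\xi_k,\qquad W^\dagger a_k^\dagger\Psi=a_k^\dagger\Psi_0+\xi_k',$$

where $\|\xi_k\|^2$ and $\|\xi'_k\|^2$ average over $k$ to $\tilde O(g^4)$ and $\tilde O(g^2)$ respectively.

Every term of $\Psi_1$ has two light and two environment quanta. Hence the bounded function $f_k=\|a_k\Psi_1\|^2$ averages to $2w$. Also $a_{-k}\Psi_1$ is orthogonal to $a_k^\dagger\Psi_0$, so $|\kappa_k|$ averages to $\tilde O(g^2)$. Moreover,

$$0\le n_k-\bar n_k\le\min(n_k,2|\kappa_k|^2)\le2\|\xi_k\|^2+2g\sqrt{f_k}\,|\kappa_k| .$$

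Both this quantity and $|n_k-g^2f_k|$ average to $\tilde O(g^3)$. Therefore

$$S_G/V=2w\,g^2\ln(1/g^2)+O(g^2). \tag{4.11}$$

Thus $S_G/S\to2$ as $g\to0$, with the infinite-volume limit taken first. The Gaussian entropy counts the two light quanta separately, although they form one cluster. A corresponding factor in the second-order purity was found in Ref. [8].

## V. Discussion

**i)** Both powers of $g$ in Theorem 1 are optimal. Fix $t>0$ and take $L$ large. For the odd interaction $P=0$, $Q=\phi\psi$, the trace in (4.3) vanishes. The theorem applied with coupling $g^2$ shows that $S/V$ is nevertheless of order $g^4\ln(1/g)$.

For $P=\phi\psi\chi$ and $Q=\phi\psi\chi+\lambda\psi^2\chi^2$, the interaction is odd when written in terms of $g'=g+g^2$. Equation (4.4) with coupling $g'$ then differs from the trace in (4.3) by a term of order $g^3\ln(1/g)$ per site.

**ii)** Expanding $h(x)\simeq x(1-\ln x)$ in (4.3) gives the real-time analogue of the formula of Ref. [5]. There the eigenvalues of $g^2\mathcal M\mathcal M^\dagger$ are the small eigenvalues of the reduced density matrix. That interpretation fails once their sum exceeds one. In Theorem 1 they are occupation numbers of cluster modes, which remain meaningful at any volume.

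**iii)** The cutoff is fixed throughout, and the constants depend on it. We have not optimized $c$, and the window in which (4.3) is informative is much shorter than $1/\Gamma_k$. Beyond that window we prove only the upper bound of Theorem 2. In particular, we do not claim that the plateau (4.7) lasts forever.

## VI. Conclusions and further questions

For stable scalar theories of degree at most four, the information lost by tracing out heavy fields is, at weak coupling, the entropy of a Bose gas of production clusters. The error per site is independent of the volume. This establishes the non-resonant result of Ref. [1] in the interacting theory, supplies its time dependence, and extends it to couplings that are nonlinear in the light fields. The Gaussian description fails at leading order for the portal coupling, and at late times in the resonant case with $m\ll T\ll M_2$.

**Further questions:**

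**1:** Can Theorem 1 be extended to kinetic times, with cluster occupations that obey a Boltzmann equation including back-reaction?

**2:** What is the term of order $g^4$? The cluster picture suggests a second virial coefficient, but (4.1) is not accurate enough to determine it.

**3:** Does the theorem hold for the interacting ground state, and can the cutoff be removed in one space dimension? The inequality (4.1) applies to any state of finitely many modes, so the main missing input is the analogue of (3.11).

## Appendix: Moments of the fields

Let $\tau=1+t$. We show that any monomial $Y$ of degree $n$ in $\Phi,\Pi$ and their copies, at arbitrary sites, satisfies

$$\|Ye^{-iHs}\Psi_0\|\le C_n\tau^{dn},\qquad 0\le s\le t . \tag{A.1}$$

Local energy estimates are standard for classical anharmonic lattices [16], and quantum moment bounds for lattice $\phi^4$ theory appear in Ref. [17]. We give a proof because we need uniformity in $g$ under condition (2.2) alone.

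The copies are static, commute with the physical fields and have bounded Gaussian moments. By Cauchy–Schwarz it suffices to treat monomials in $\Phi,\Pi$.

Let $U(\Phi)\ge\mu|\Phi|^2$ be the left side of (2.2) plus $K$, and let $X$ be the set of sites in $Y$. Define

$$w_x=e^{-\mathrm{dist}(x,X)/\tau},\qquad E=\tau^{2d}+\sum_xw_x\Big[\tfrac12|\Pi_x|^2+U(\Phi_x)+\tfrac14\sum_{y\sim x}|\Phi_x-\Phi_y|^2\Big].$$

For a Schwartz function $\xi$ put $\|\xi\|_n^2=\langle\xi,E^n\xi\rangle$, so that $\|\xi\|_n\le\tau^{-d}\|\xi\|_{n+1}$. Let $Z$ denote any of the operators $\sqrt{w_x}\,\Phi_x^j$ or $\sqrt{w_x}\,\Pi_x^j$.

**Static estimate.** We claim that

$$\|Z_1\cdots Z_n\,\xi\|\le C_n\|\xi\|_n . \tag{A.2}$$

For $n=1$ this is $Z^2\le CE$. For $n=2$ use

$$ZEZ=\tfrac12(Z^2E+EZ^2)+\tfrac12[Z,[E,Z]].$$

The double commutator is at most $CE$, since the second derivatives of $U$ are at most quadratic. Thus $\Lambda=\max\|Z_1Z_2\xi\|$ obeys $\Lambda^2\le C(\Lambda\|E\xi\|+\|E\xi\|^2)$, which proves this case.

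For $n\ge3$ write the monomial as $Z_1Z_2Y_0$. Then

$$\|Z_1Z_2Y_0\xi\|\le C\|Y_0E\xi\|+C\|[E,Y_0]\xi\| .$$

Commuting with $E$ replaces a field by a momentum, or a momentum by a polynomial of degree at most three in nearby fields. In the variables $Z$ the coefficients are bounded. Each term of $[E,Y_0]$ therefore has degree less than $n$, or has degree $n$ and fewer momenta than $Z_1Z_2Y_0$. Induction on $n$, and then on the number of momenta, proves (A.2).

This estimate also settles domain questions. All powers of a Schrödinger operator with a smooth potential bounded below are essentially self-adjoint on $C_c^\infty$ [18]. Apply (A.2), with $w\equiv1$, to $H$ plus the free Hamiltonian of the copies. The common domain of the powers of this operator is then the Schwartz space, which is consequently preserved by $e^{-iHs}$. This justifies (3.1) and the computation below.

**Propagation.** The energy current is

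$$\mathcal J=i[H,E]=\tfrac12\sum_{\langle xy\rangle}(w_x-w_y)(\Phi_y-\Phi_x)\cdot(\Pi_x+\Pi_y).$$

Let $\mathcal J_l$ be its $2l$-fold commutator with $E$. We claim that

$$|\langle\xi,\mathcal J_l\xi\rangle|\le C_l\,\tau^{-1}\|\xi\|_{2l+1}^2 . \tag{A.3}$$

For $l=0$ this follows from $|w_x-w_y|\le Cw_x/\tau$.

For $l\ge1$, assign weight one to $\Phi$ and weight two to $\Pi$. The current has weight three, and each commutator raises the weight by at most one and supplies a factor of order $w_x$. Hence $\mathcal J_l$ is a sum over $x$ of boundedly many monomials of degree at most $2l+3$ near $x$, with coefficients $O(w_x^{2l+1}/\tau)$.

In the variables $Z$ these coefficients are $O(w_x^{l-1/2}/\tau)$, and they sum to $O(\tau^{d-1})$. By (A.2), the expectation of each monomial is at most

$$C\|\xi\|_{l+1}\|\xi\|_{l+2}\le C\tau^{-d}\|\xi\|_{2l+1}^2 .$$

This proves (A.3).

The symmetric polynomial $\sum_{j=0}^{2p}a^jb^{2p-j}$ can be written as $\sum_{l=0}^pc_l(ab)^{p-l}(a-b)^{2l}$. In the state $e^{-iHs}\Psi_0$ we therefore have

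$$\frac d{ds}\langle E^{2p+1}\rangle=\sum_{j=0}^{2p}\langle E^j\mathcal JE^{2p-j}\rangle=\sum_{l=0}^pc_l\langle E^{p-l}\mathcal J_lE^{p-l}\rangle\le\frac{C_p}\tau\langle E^{2p+1}\rangle .$$

Initially $\langle E^{2p+1}\rangle\le C_p\tau^{2d(2p+1)}$, by Wick's theorem. By Gronwall's inequality the same bound holds for $s\le t$, with a larger constant. Hölder's inequality extends it to even powers. Since $w_x=1$ on $X$, (A.2) now gives (A.1).
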